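\documentclass[a4paper,12pt]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\G}{{\cal G}}

\title{JSJ-decompositions and profinite completions: a short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
De Bessa, Porto and Zalesskii showed that, within a class $\A$ of residually finite accessible groups, the profinite completion determines the edge groups of a JSJ-decomposition and the completions of its vertex groups. We give a short proof by counting the orbits of the normalizer of a finite subgroup on the edges fixed by that subgroup. The proof also shows that corresponding groups are conjugate in the profinite completion.
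\end{abstract}

\section{Introduction}

The finite quotients of a finitely generated residually finite group $G$, or equivalently its profinite completion $\widehat G$, need not determine $G$ up to isomorphism (see \cite{Bau} for example). One may still hope that they determine the pieces from which $G$ is built.

By a \emph{JSJ-decomposition} of $G$ we mean a splitting $G=\pi_1(\G,\Gamma)$, where $(\G,\Gamma)$ is a reduced finite graph of groups, the edge groups are finite, and each vertex group is finite or one-ended. Here \emph{reduced} means that the group of an edge which is not a loop embeds as a proper subgroup at both ends. This condition is part of the definition in \cite[Section 4]{BPZ}; without it one could add vertices and edges by subdivision.

\begin{question}
How much of a JSJ-decomposition of $G$ can be read from $\widehat G$?
\end{question}

De Bessa, Porto and Zalesskii \cite{BPZ} studied this question for a class $\A$ of finitely generated residually finite accessible groups, defined by two requirements.

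\begin{enumerate}
\item[(A1)] If a group in $\A$ is an amalgam $G_1*_HG_2$ with $G_1\neq H\neq G_2$, or an HNN-extension $HNN(G_1,H,t)$, and $H$ is finite, then the groups $G_i$ belong to $\A$.
\item[(A2)] If $G\in\A$ is one-ended, then every action of $\widehat G$ on a profinite tree with finite edge stabilizers has a global fixed point.
\end{enumerate}

Their main result \cite[Theorem 1.1]{BPZ} is the following theorem, apart from its last sentence.

\begin{thm}\label{main}
Suppose that $G,B\in\A$ have isomorphic profinite completions, and take JSJ-decompositions $G=\pi_1(\G,\Gamma)$ and $B=\pi_1(\B,\Delta)$. Then one can find bijections $\epsilon:E(\Gamma)\longrightarrow E(\Delta)$ and $\varphi:V(\Gamma)\longrightarrow V(\Delta)$ with
$$\G(e)\cong\B(\epsilon(e)),\qquad \widehat{\G(v)}\cong\widehat{\B(\varphi(v))}$$
for every edge $e$ and every vertex $v$ of $\Gamma$. Moreover, given any identification of $\widehat G$ with $\widehat B$, the bijections can be chosen so that corresponding groups are conjugate in $\widehat G$.
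\end{thm}

The difficulty lies in the edges. In \cite[Proposition 4.5]{BPZ} they are matched by an induction on the largest order of an edge group. Each step compares the profinite fundamental groups of the underlying graphs and collapses subgraphs of groups, and a separate fixed point result \cite[Lemma 4.3]{BPZ} is needed to recover the hypotheses after the collapse.

We replace all of this by one observation: \emph{the module of edges of a profinite tree is the kernel of the augmentation on its module of vertices, so it depends only on the vertices.} We apply this to the subtree fixed by a finite subgroup $K$. Once the vertex groups have been matched, it shows that the normalizer of $K$ has equally many orbits of $K$-fixed edges in the two standard trees. These numbers determine the edge groups, with their multiplicities. The only results on profinite trees that we need are the existence of the standard tree and two basic facts on fixed points. They are also used in \cite{BPZ}, one of them in an equivalent form, and no result of \cite{BPZ} is assumed.

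Several ingredients have earlier sources. The matching of vertices is essentially that of \cite{BPZ}. For abstract trees, Guirardel and Levitt \cite[Section 7]{GL}, extending work of Forester, showed that reduced splittings over finite groups with the same elliptic subgroups are related by slide moves, and hence have the same vertex and edge stabilizers. Recovering a $G$-set from the fixed points of subgroups is Burnside's method of marks \cite{Bur}, and the use of normalizers when $G$ is infinite is familiar from equivariant Euler characteristics (see \cite{Lu}). For other results on splittings over finite groups and profinite completions see \cite{BPZ2,BPZ3,Wy}.

Section 2 states the facts that we take from profinite Bass--Serre theory. In Section 3 we match the vertex and edge groups and deduce Theorem \ref{main}.

\bigskip
We follow \cite{S} for graphs of groups and \cite{R} for profinite trees. Actions and homomorphisms of profinite groups are continuous. We write $K^g=g^{-1}Kg$, and $X^K$ denotes the set of points of $X$ fixed by $K$. A \emph{$\Pi$-space} is a profinite space with an action of the profinite group $\Pi$.

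\section{Preliminary Results}

For a profinite space $X$, let $[[\widehat\Z X]]$ be the free profinite $\widehat\Z$-module on $X$. Its continuous homomorphisms to a finite abelian group $A$ correspond to the continuous maps $X\longrightarrow A$. All profinite graphs occurring in our proofs have a closed set of edges, and for such graphs the definition of a tree takes the following form.

\begin{deff}
A profinite graph $S$ with incidence maps $d_0,d_1$ is a profinite tree if the sequence
\begin{equation}\label{exact}
0\longrightarrow[[\widehat\Z E(S)]]\stackrel{d}{\longrightarrow}[[\widehat\Z V(S)]]\stackrel{\varepsilon}{\longrightarrow}\widehat\Z\longrightarrow 0
\end{equation}
is exact, where $d(e)=d_1(e)-d_0(e)$ for $e\in E(S)$ and $\varepsilon(v)=1$ for $v\in V(S)$.
\end{deff}

If a group acts on $S$, then $d$ and $\varepsilon$ are equivariant. Exactness in the middle of (\ref{exact}) passes to quotient graphs, so every finite quotient graph of a profinite tree is connected.

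\begin{thm}[{\cite[Theorems 2.8 and 2.10]{ZM}, \cite[Theorems 4.1.5 and 4.1.8]{R}}]\label{fixed}
Let a profinite group $K$ act on a profinite tree $S$.
\begin{enumerate}
\item[(i)] The set $S^K$ is either empty or a profinite subtree.
\item[(ii)] If $K$ is finite, then it fixes a vertex.
\end{enumerate}
\end{thm}

Now let $G=\pi_1(\G,\Gamma)$ be a residually finite group, where $\Gamma$ is finite. Put $\Pi=\widehat G$, and for each vertex or edge $m$ of $\Gamma$ let $\Pi_m$ be the closure of $\G(m)$ in $\Pi$.

\begin{thm}[{\cite[Proposition 6.5.3 and Corollary 6.3.6]{R}}]\label{standard}
The group $\Pi$ acts on a profinite tree $S$, called the standard tree, with quotient graph $\Gamma$ and with
$$V(S)=\bigsqcup_{v\in V(\Gamma)}\Pi/\Pi_v,\qquad E(S)=\bigsqcup_{e\in E(\Gamma)}\Pi/\Pi_e$$
as $\Pi$-spaces.
\end{thm}

The next fact is well known. We include the usual argument, which also appears in \cite{BPZ}.

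\begin{lem}\label{closure}
If the edge groups of $(\G,\Gamma)$ are finite, then $\Pi_e=\G(e)$ for each edge $e$ and $\Pi_v\cong\widehat{\G(v)}$ for each vertex $v$.
\end{lem}

\begin{proof}
Finite subgroups are closed, which gives the first assertion. Choose a normal subgroup $U$ of finite index in $G$ meeting every edge group trivially. It acts on the Bass--Serre tree of $G$ with trivial edge stabilizers. Hence $U\cap\G(v)$ is a free factor of $U$, and there is a retraction $r:U\longrightarrow U\cap\G(v)$. If $M$ has finite index in $\G(v)$, then $r^{-1}(M\cap U)$ has finite index in $G$ and meets $\G(v)$ in $M\cap U$. Thus $G$ induces the full profinite topology on $\G(v)$.
\end{proof}

\section{Detecting vertex and edge groups}

In this section $G=\pi_1(\G,\Gamma)$ and $B=\pi_1(\B,\Delta)$ are residually finite groups, given by reduced finite graphs of groups with finite edge groups, and $\Pi=\widehat G=\widehat B$. Their standard trees are denoted by $S$ and $T$ respectively. We use the notation $\Pi_m$ for the vertices and edges $m$ of both graphs.

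\begin{lem}\label{vertices}
Let $u,v\in V(\Gamma)$. If $\Pi_u$ is conjugate into $\Pi_v$, then $u=v$. The same holds for $\Delta$.
\end{lem}

\begin{proof}
The group $K=\Pi_u$ fixes a vertex of $S$ above $u$ and a vertex above $v$. By Theorem \ref{fixed}(i), the image of $S^K$ in $\Gamma$ is a connected subgraph containing $u$ and $v$. If $u\neq v$, this subgraph contains an edge $e$ at $u$ which is not a loop. Then $K$ is conjugate into $\Pi_e$, so $|\G(u)|\leq|\G(e)|$. This is impossible, because $\G(e)$ is finite and embeds as a proper subgroup of $\G(u)$.
\end{proof}

For finite subgroups $K,H$ of $\Pi$, let $c(K,H)$ be the number of orbits of the normalizer $N_\Pi(K)$ on $(\Pi/H)^K$. Conjugating $H$ does not change the $\Pi$-space $\Pi/H$, so it does not change $c(K,H)$.

\begin{lem}\label{marks}
The number $c(K,H)$ is finite. It is positive if and only if $K$ is conjugate into $H$.
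\end{lem}

\begin{proof}
A coset $gH$ is fixed by $K$ exactly when $K^g\leq H$. If $K^g=K^h$, then $hg^{-1}$ normalizes $K$ and takes $gH$ to $hH$. So there are at most as many orbits as there are subgroups of $H$.
\end{proof}

\begin{prop}\label{matching}
Suppose that $\Pi_v$ fixes a vertex of $T$ for every $v\in V(\Gamma)$, and that $\Pi_w$ fixes a vertex of $S$ for every $w\in V(\Delta)$. Then there are bijections $\varphi:V(\Gamma)\longrightarrow V(\Delta)$ and $\epsilon:E(\Gamma)\longrightarrow E(\Delta)$ such that $\Pi_v$ is conjugate to $\Pi_{\varphi(v)}$ and $\Pi_e$ is conjugate to $\Pi_{\epsilon(e)}$ for all $v$ and $e$.
\end{prop}

\begin{proof}
\emph{Matching the vertices.} By hypothesis there are maps $\varphi:V(\Gamma)\longrightarrow V(\Delta)$ and $\psi:V(\Delta)\longrightarrow V(\Gamma)$ such that $\Pi_v$ is conjugate into $\Pi_{\varphi(v)}$ and $\Pi_w$ is conjugate into $\Pi_{\psi(w)}$. By Lemma \ref{vertices} they are mutually inverse. Thus each of $\Pi_v$ and $\Pi_{\varphi(v)}$ is conjugate into the other, and their images in any finite quotient of $\Pi$ have the same order. An inclusion $\Pi_v^g\leq\Pi_{\varphi(v)}$ is therefore an equality, since both subgroups are closed. In particular, $V(S)\cong V(T)$ as $\Pi$-spaces.

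\medskip
\emph{Counting fixed edges.} Let $K$ be any finite subgroup of $\Pi$ and put $N=N_\Pi(K)$. By Theorem \ref{fixed}, both $S^K$ and $T^K$ are profinite trees, and $N$ acts on them. Their vertex sets $V(S)^K$ and $V(T)^K$ are isomorphic $N$-spaces. By (\ref{exact}), the edge module of each of these trees is the kernel of $\varepsilon$ on its vertex module. Hence
$$[[\widehat\Z E(S)^K]]\cong[[\widehat\Z E(T)^K]]$$
as profinite $N$-modules.

If an $N$-space $X$ has a finite number $n$ of orbits, then these orbits are closed and hence open. So there are exactly $2^n$ continuous $N$-invariant maps $X\longrightarrow\Z/2\Z$, and therefore $2^n$ continuous $N$-invariant homomorphisms $[[\widehat\Z X]]\longrightarrow\Z/2\Z$. By Lemma \ref{marks} this applies to $E(S)^K$ and to $E(T)^K$. They must then have the same number of orbits, that is,
\begin{equation}\label{count}
\sum_{e\in E(\Gamma)}c(K,\Pi_e)=\sum_{f\in E(\Delta)}c(K,\Pi_f).
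\end{equation}

\medskip
\emph{Matching the edges.} Form as many disjoint pairs $(e,f)\in E(\Gamma)\times E(\Delta)$ as possible with $\Pi_e$ conjugate to $\Pi_f$. Each pair contributes equally to the two sides of (\ref{count}). So (\ref{count}) still holds, for every $K$, when we sum over the unpaired edges only.

Suppose that some edge is unpaired. Let $K$ have the largest order among the groups of the unpaired edges of both graphs; by symmetry we may assume that $K=\Pi_e$ for an unpaired $e\in E(\Gamma)$. The left-hand sum is then positive. By Lemma \ref{marks}, $K$ is conjugate into $\Pi_f$ for some unpaired $f\in E(\Delta)$. Since $|\Pi_f|\leq|K|$, the two groups are conjugate, and $(e,f)$ is a further pair. This contradiction shows that every edge is paired, and the pairing is the required bijection $\epsilon$.
\end{proof}

{\it Proof of Theorem \ref{main}}. Identify $\widehat G$ with $\widehat B$ by the given isomorphism. Removing an edge $e$ of $\Gamma$ exhibits $G$ as an amalgam or an HNN-extension over $\G(e)$. In the first case $e$ is not a loop, so $\G(e)$ is proper in both factors. The remaining graphs of groups are again reduced, and so (A1) and induction on the number of edges show that every vertex group $\G(v)$ lies in $\A$.

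By Lemma \ref{closure} we have $\Pi_v\cong\widehat{\G(v)}$, and this group acts on $T$ with finite edge stabilizers. It fixes a vertex, by (A2) if $\G(v)$ is one-ended and by Theorem \ref{fixed}(ii) if $\G(v)$ is finite. In the same way $\Pi_w$ fixes a vertex of $S$ for each $w\in V(\Delta)$. Proposition \ref{matching} now gives $\varphi$ and $\epsilon$, and Lemma \ref{closure} identifies the conjugate subgroups with the groups in the statement. \hfill$\square$

\end{document}
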